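\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Charged impurities in a two dimensional two component plasma for $\Gamma=2$: an exact dimensional reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The two dimensional two component plasma at $\Gamma=2$ is solved exactly in the presence of any number of hard discs placed along a line, in the plane or between two walls. The charges and radii are arbitrary. The problem is reduced to a one dimensional integral equation with an explicit kernel, which is solved by a series whose rate of convergence does not depend on the charges. For impurities in any position we prove an optimal, charge-independent bound on the net density, a quadratic law for its peaks and, in the plane, the screening of all multipoles. The accumulation of charge on distant walls found by an earlier approximate method is shown to be absent. The effective interaction of two impurities is given by a Fredholm determinant. Like charges repel at large distance, but can attract at finite distance.
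\end{abstract}

\section{Introduction}

A two component plasma (TCP) is a classical gas of charges $\pm e$ in thermal equilibrium. In two dimensions the interaction is logarithmic and the coupling constant is $\Gamma=\beta e^2$. For $\Gamma=2$, Cornu and Jancovici \cite{CJ} expressed the densities and correlations in any external potential through the Green function of a Dirac operator. This makes it possible to study colloids in an electrolyte beyond mean field theory.

One hard charged disc can be treated by separation of variables. This was done by \v Samaj \cite{Samaj} for integer charge, and by Ferrero and T\'ellez \cite{FT} for real charge. For \emph{point} impurities with small enough charges, the partition function is a tau function of Sato, Miwa and Jimbo, and for two of them it is a Fredholm determinant \cite{Palmer,BL}; the identification was recently proved by Bauerschmidt, Mason and Webb \cite{BMW}. Point impurities have also been studied for $\Gamma<2$ \cite{SamajGuest}, and pairs of colloids in the one component plasma in \cite{Ma,SamajJ}.

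For two hard charged discs in the TCP, the only treatment we know is that of Ferrero Botero \cite{Ferrero}. There the equations are Fourier transformed in $y$, the dependence of the field on $y$ is neglected, and the result is integrated numerically along the line joining the impurities. The error of this ``dimensional reduction'' was left open.

In this paper the reduction is carried out without approximation. The potential is first traded for branch cuts parallel to the $y$ axis. The Fourier transform is then exact on the vertical lines that separate the impurities. The main result, Theorem \ref{th:main}, gives the Green function at all points, for any number of impurities in a row. Theorems \ref{th:sat}--\ref{th:screen} describe the charge distribution and correct several conclusions of \cite{Ferrero}. Theorem \ref{th:force} extends the determinant of \cite{Palmer,BL} to hard cores and to all real charges.

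Several of our tools come from other fields. Multiple scattering formulas are standard for Casimir forces \cite{Rahi} and for Aharonov--Bohm solenoids \cite{Stovicek}. The attraction of mirror images follows an idea of Kenneth and Klich \cite{KK}. The comparison of Green functions through reproducing kernels is classical \cite{BS}.

Section \ref{sec:system} defines the model and section \ref{sec:method} solves it. The consequences are derived in section \ref{sec:results}, and section \ref{sec:concl} concludes.

\section{The system and formalism}\label{sec:system}

We write $z=x+iy$, $\partial=\partial_z$ and $D=2\bar\partial=\partial_x+i\partial_y$, and use units in which the fugacity is $m=1$. The impurities are disjoint closed discs with centres $z_j$, radii $R_j$ and charges $n_je$, where $n=(n_1,\dots,n_N)\in\mathbb R^N$. They lie in the plane, or inside the strip $|x|<L$, which is the box of \cite{Ferrero} with $L_y=\infty$. The plasma fills the remaining region $\Omega$. Impurities and walls are called \emph{obstacles}, and $(r_j,\varphi_j)$ are polar coordinates about $z_j$.

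Let $P(z)=\prod_j(z-z_j)^{n_j}$. The fugacities of the two species are $m_\pm=|P|^{\pm2}$ in $\Omega$ and $0$ elsewhere. As in \cite{Samaj,FT,Ferrero}, our starting point is the system of \cite{CJ},
\begin{equation}\label{eq:CJ}
m_+G_{++}+2\partial G_{-+}=\delta(z-z'),\qquad DG_{++}+m_-G_{-+}=0 .
\end{equation}
The density of positive particles is $\rho_+=m_+G_{++}(z,z)$, and $\rho_-$ follows by $n\to-n$.

Draw a cut from each disc to infinity, avoiding the other obstacles, and put $G_n(z,z')=P(z)G_{++}(z,z')\overline{P(z')}$. Then $G_{-+}$ is proportional to $\overline{P(z)}DG_n$, and (\ref{eq:CJ}) becomes
\[
(1-\Delta)G_n=\delta(z-z')\quad\text{in }\Omega .
\]
Across the cuts $G_n$ jumps by the same phases as $P$. Inside the obstacles $G_{++}$ is holomorphic and $G_{-+}$ is antiholomorphic. Continuity, and decay behind the walls, give the following conditions on $f=G_n(\cdot,z')$.
\begin{itemize}
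\item On the circle $r_j=R_j$, $f$ contains only the modes $e^{i(n_j+l)\varphi_j}$ with integer $l\ge0$, and $Df$ only those with $l\le0$.
\item On the wall $x=\pm L$, $f$ contains only the modes $e^{iky}$ with $\pm k<0$, and $Df$ only those with $\pm k>0$.
\end{itemize}

This problem is variational. Let $H_n$ be the space of functions with $f,\nabla f\in L^2$ that have the jumps of $P$ and obey the above conditions on $f$. Define the energy
\[
Q(f)=\int_\Omega\bigl(|Df|^2+|f|^2\bigr).
\]
Integration by parts shows that $\int|Df|^2-\int|\nabla f|^2$ is a sum of boundary terms. Each circle contributes $2\pi\sum_{l\ge0}(n_j+l)|f_l|^2$, and each wall $\int|k||\hat f|^2dk/2\pi$. By the trace inequality, $Q^{1/2}$ is equivalent to the Sobolev norm on $H_n$. The conditions on $Df$ are the natural boundary conditions of $Q$. So $G_n$ exists and is unique: it is the Green function of $Q$ on $H_n$. Scalar products are antilinear in their first argument.

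Near the diagonal, with the cuts moved away, write
\[
G_n(z,z')=\tfrac1{2\pi}K_0(|z-z'|)+w_n(z,z').
\]
The function $w_n$ is real analytic. The first term gives the cutoff-dependent bulk density, which is the same for both species. The net density $\rho_T=\rho_+-\rho_-$ therefore needs no cutoff:
\begin{equation}\label{eq:rho}
\rho_T(z)=w_n(z,z)-w_{-n}(z,z).
\end{equation}
A superscript $(j)$ will refer to the system that contains obstacle $j$ alone.

\section{Method of solution}\label{sec:method}

Standard properties of the Bessel functions $I_\nu$ and $K_\nu$ \cite{Watson} are used freely. Fourier modes are labelled by $\theta\in\mathbb R$, with $k=\sinh\theta$ and $\kappa=\cosh\theta$, so that
\begin{equation}\label{eq:Dwave}
D\,e^{\pm\kappa x+iky}=\pm e^{\mp\theta}e^{\pm\kappa x+iky}.
\end{equation}

\subsection{A single obstacle}\label{sec:one}

Consider one impurity of charge $n$ and radius $R$ at the origin, with $-\pi/2<\varphi<3\pi/2$. Put $\nu=n+l$ and $\tau_\mu=I_\mu(R)/K_\mu(R)$. Separation of variables gives \cite{Samaj,FT}
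\begin{equation}\label{eq:G1}
G^{(j)}_n=\frac1{2\pi}\sum_{l\in\mathbb Z}e^{i\nu(\varphi-\varphi')}\Phi_l(r_<)K_\nu(r_>),\qquad
\Phi_l=\begin{cases}I_\nu+\tau_{\nu+1}K_\nu,&l\ge0,\\ I_{-\nu}-\tau_{-\nu}K_\nu,&l<0.\end{cases}
\end{equation}
The radial solution that vanishes at $R$ is $I_{\pm\nu}-\tau_{\pm\nu}K_\nu$, with either sign. For $l\ge0$, $\Phi_l$ exceeds it by $c_\nu K_\nu$, where
\[
c_\nu=\tau_\nu+\tau_{\nu+1}=\frac1{RK_\nu(R)K_{\nu+1}(R)} .
\]
The parts vanishing at $R$ cancel in (\ref{eq:rho}), and hence
\begin{equation}\label{eq:rho1}
\rho_T^{(j)}(r)=\frac1{2\pi}\sum_{l\ge0}\bigl[c_{l+n}K_{l+n}(r)^2-c_{l-n}K_{l-n}(r)^2\bigr].
\end{equation}

We now define a scattering state and a scattering kernel:
\begin{align}
\Psi(\zeta;z)&=\sum_{l\in\mathbb Z}e^{\nu(\zeta+i\varphi)}\Phi_l(r),\label{eq:Psi}\\
\cR(\omega)&=\frac12\sum_{p\ge1}\Bigl[\tau_{p+n}e^{(n+p-1)\omega}-\tau_{p-n}e^{(n-p)\omega}\Bigr]-\frac{\sin\pi n}{\pi}\frac{e^{n\omega}}{1+e^\omega}.\label{eq:R}
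\end{align}
Since $\tau_\mu\sim2(R/2)^{2\mu}/[\Gamma(\mu)\Gamma(\mu+1)]$ as $\mu\to\infty$, for every $R'>R$ the series in (\ref{eq:R}) is bounded by a multiple of $\exp(R'e^{|\mathrm{Re}\,\omega|/2})$. In particular,
\begin{equation}\label{eq:Rbound}
|\cR(\theta+\theta')|\le C\,e^{R'(\kappa+\kappa')},
\end{equation}
and the derivatives of $\cR$ obey similar bounds.

\begin{lemma}\label{lem:scat}
For real $\theta'$,
\[
\Psi(\theta';z)=e^{\kappa'x+ik'y}+
\begin{cases}
\int d\theta\,\cR(\theta'+\theta)\,e^{-\kappa x+iky},&x>R,\\[1mm]
\int d\theta\,\cR(\theta'-\theta+i\pi-i0)\,e^{\kappa x+iky},&x<-R.
\end{cases}
\]
\end{lemma}

\begin{proof}
The terms of (\ref{eq:Psi}) that contain $K_\nu$ give the series in (\ref{eq:R}), because
\begin{equation}\label{eq:Kint}
K_\nu(r)e^{i\nu\varphi}=\begin{cases}\frac12\int d\theta\, e^{\nu\theta}e^{-\kappa x+iky},&x>0,\\[1mm]
\frac12\int d\theta\, e^{\nu(i\pi-\theta)}e^{\kappa x+iky},&x<0.\end{cases}
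\end{equation}
For the other terms put $\omega=\theta'+i\varphi$ with $|\varphi|<\pi$. We use Schl\"afli's integral $I_\mu(r)=\frac1{2\pi i}\int e^{r\cosh t-\mu t}dt$, taken around the half strip $\mathrm{Re}\,t>t_0$, $|\mathrm{Im}\,t|<\pi$, with $t_0>|\theta'|$.

The sums over $l\ge0$ and $l<0$ are geometric. After the change $t\to-t$ in the second one, both have the integrand $e^{r\cosh t}e^{n(\omega-t)}/(1-e^{\omega-t})$. The two contours add up to a loop around $t=\omega$ and the two lines $\mathrm{Im}\,t=\pm\pi$. The total is
\[
e^{r\cosh\omega}-\frac{\sin\pi n}{\pi}\int_{\mathbb R}ds\,e^{-r\cosh s}\frac{e^{n(\omega-s)}}{1+e^{\omega-s}} .
\]
Here $r\cosh\omega=\kappa'x+ik'y$. For $|\varphi|<\pi/2$, shift the contour to $s=i\varphi-\theta$. For $\pi/2<\varphi<\pi$, shift it to $s=\theta+i(\varphi-\pi)$, so that $\mathrm{Im}(\omega-s)$ tends to $\pi$ from below. This gives the last term of (\ref{eq:R}) in both cases. The second formula extends to all $x<-R$ by real analyticity.
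\end{proof}

For a wall alone $\rho_T^{(j)}=0$, since no charge enters the problem. By (\ref{eq:Dwave}), the scattering state of the left wall is $e^{iky}(e^{\kappa\xi}+\eta(\theta)e^{-\kappa\xi})$. Here $\xi$ is the distance to the wall, $\eta(\theta)=e^{-2\theta}$ for $\theta>0$, and $\eta(\theta)=-1$ for $\theta<0$. For the right wall, $\eta(\theta)$ is replaced by $\eta(-\theta)$.

\subsection{Exact reduction about the $y$ axis}\label{sec:red}

In this subsection the centres lie on the $x$ axis and the cuts run vertically downwards. Number the obstacles $1,\dots,M$ from left to right, with $M\ge2$. Let $g_i$ be the gap between obstacles $i$ and $i+1$, and let $g=\min g_i$. A vertical line $x=x_i$ through the middle of each gap divides $\Omega$ into $M$ slabs.

Each line is the right face ($+$) of one slab and the left face ($-$) of the next. Let $\mathcal K$ be the direct sum of one copy of $L^2(\mathbb R,d\theta)$ for each face. Let $X$ be the operator on $\mathcal K$ that exchanges the two faces of every line.

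Let $S=\bigoplus_jS_j$, where $S_j$ acts on the faces of slab $j$. For an impurity whose centre is at distances $b_\pm$ from the faces,
\begin{equation}\label{eq:S}
\begin{aligned}
S_j^{\pm\pm}(\theta,\theta')&=e^{-\kappa b_\pm}\,\cR_j\bigl(\pm(\theta+\theta')\bigr)\,e^{-\kappa'b_\pm},\\
S_j^{-+}(\theta,\theta')&=e^{-\kappa b_-}\bigl[\delta(\theta-\theta')+\cR_j(\theta'-\theta+i\pi-i0)\bigr]e^{-\kappa'b_+},
\end{aligned}
\end{equation}
and $S_j^{+-}=(S_j^{-+})^*$. For $z$ in this slab, $\psi_z\in\mathcal K$ is supported on its faces and is given by
\begin{equation}\label{eq:psi}
\psi_z^+=\frac{e^{-\kappa b_+}}{\sqrt{4\pi}}\,\overline{\Psi_j(\theta;z-z_j)},\qquad
\psi_z^-=\frac{e^{-\kappa b_-}}{\sqrt{4\pi}}\,\overline{\Psi_j(-\theta-i\pi;z-z_j)} .
\end{equation}
The two outermost slabs have only one face. For a wall at distance $b$ from its face, $S_j$ is multiplication by $\eta(\pm\theta)e^{-2\kappa b}$, and $\psi_z$ is $e^{-\kappa b}/\sqrt{4\pi}$ times the conjugate of the wall's scattering state.

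\begin{theorem}\label{th:main}
Let $\sigma=e^{2/g-g}$. For all real charges and all $g>0$, the operator $A=X-S$ is self-adjoint and invertible, with
\begin{equation}\label{eq:norms}
\|S\|\le\sigma,\qquad\|A^{-1}\|\le\frac{2(1+\sigma)}{(1-e^{-g})^3}.
\end{equation}
For $z$ in slab $j$ and $z'$ in slab $j'$,
\begin{equation}\label{eq:main}
G_n(z,z')=\delta_{jj'}G^{(j)}_n(z,z')+\langle\psi_z,A^{-1}\psi_{z'}\rangle .
\end{equation}
In particular,
\begin{equation}\label{eq:mainrho}
\rho_T(z)=\rho_T^{(j)}(z)+\langle\psi_z,A^{-1}\psi_z\rangle\big|_{n}-\langle\psi_z,A^{-1}\psi_z\rangle\big|_{-n}.
\end{equation}
The series
\[
A^{-1}=\frac1{(1+\sigma)^2}\sum_{p\ge0}\Bigl[1-\frac{A^2}{(1+\sigma)^2}\Bigr]^pA
\]
converges geometrically, with a ratio bounded below $1$ in terms of $g$ alone. If $g>\sqrt2$, the multiple reflection series $A^{-1}=\sum_{p\ge0}(XS)^pX$ converges too, with ratio at most $\sigma$.
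\end{theorem}

For the parameters of \cite{Ferrero} one has $g=6.875$, so $\sigma<1.4\times10^{-3}$.

\begin{proof}
\emph{Step 1: traces.} Describe a function on a vertical line by its amplitude $a$, defined by $f=(4\pi)^{-1/2}\int a(\theta)e^{iky}d\theta$. By (\ref{eq:Dwave}), the decaying solution in the empty half plane to the right of the line has energy $\int e^{\theta}|a|^2d\theta/2\kappa$. To the left, $e^\theta$ is replaced by $e^{-\theta}$. The two energies add up to $\|a\|^2$.

Let $T$ map $f\in H_n$ to its amplitudes on the $M-1$ lines. By the trace theorem, $T$ is bounded and onto. Hence $\gamma=TT^*$ is positive and invertible, where the adjoint refers to $Q$. The function of least energy with amplitudes $a$ is $T^*\gamma^{-1}a$, and its energy is $\langle a,\gamma^{-1}a\rangle$. The same statements hold for the map $T_j$ that gives the amplitudes on the faces of slab $j$ in the system with obstacle $j$ alone.

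\emph{Step 2: $T_jT_j^*=1+S_j$.} By the definition of the Green function,
\[
(T_j^*a)(z)=\langle T_jG_n^{(j)}(\cdot,z),a\rangle .
\]
For $z$ close to an impurity, (\ref{eq:G1}) and (\ref{eq:Kint}) give $T_jG_n^{(j)}(\cdot,z)=\psi_z$. Take $a$ smooth with compact support and carried by one face. Both $T_j^*a$ and $\langle\psi_z,a\rangle$ are real analytic in the slab, so
\begin{equation}\label{eq:Tstar}
(T_j^*a)(z)=\langle\psi_z,a\rangle
\end{equation}
holds in the whole slab. For $a$ on the right face, Lemma \ref{lem:scat} gives the amplitudes of (\ref{eq:Tstar}) on the two faces. They are $(1+S_j^{++})a$ and $S_j^{-+}a$. A rotation by $\pi$ gives $S_j^{--}$, and self-adjointness gives $S_j^{+-}$. For a wall the same computation is diagonal in $\theta$.

\emph{Step 3: bounds on $S_j$.} Draw the vertical lines that touch obstacle $j$. They are at distance $g_i/2$ from the faces. The least energy increases if $f$ is required to vanish beyond these lines, on the side of the obstacle. It decreases if the energy of that region is discarded.

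Both modified problems are diagonal in $\theta$ and decouple the faces. Their boundary conditions are $f=0$ and $Df=0$. By (\ref{eq:Dwave}), the reflection coefficients for the face $\pm$ are $-1$ and $e^{\mp2\theta}$. Inversion reverses the order of positive operators, so
\begin{equation}\label{eq:sandwich}
-\epsilon_i\le S_j\le e^{\mp2\theta}\epsilon_i,\qquad\epsilon_i=e^{-\kappa g_i},
\end{equation}
where the bounds act face by face. Since $2|\theta|-g\cosh\theta\le2/g-g$, we get $\|S\|\le\sigma$.

\emph{Step 4: gluing.} Let $J$ copy the amplitude on each line onto its two faces, so that $JJ^*=1+X$. Put $C=1+S$. Once the amplitudes on the lines are fixed, the energy is minimized in each slab separately. Inside slab $j$ the problem is the same as for obstacle $j$ alone, because no other cut enters the slab.

The sum of the $M$ one-obstacle energies therefore exceeds the true energy by that of two empty half planes for each line. By Step 1,
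\begin{equation}\label{eq:glue}
\gamma^{-1}=J^*C^{-1}J-1 .
\end{equation}
We have $A=JJ^*-C$. Multiplying out and using (\ref{eq:glue}) gives
\begin{equation}\label{eq:Ainv}
A^{-1}=C^{-1}J\gamma J^*C^{-1}-C^{-1}.
\end{equation}

By (\ref{eq:Tstar}), the minimizer with amplitudes $a$ is $z\mapsto\langle C^{-1}\psi_z,Ja\rangle$. Let $G^0$ be the Green function with the extra condition $f=0$ on all the lines. The orthogonal decomposition $H_n=\ker T\oplus\operatorname{ran}T^*$ gives
\[
G_n=G^0+\langle\psi_z,C^{-1}J\gamma J^*C^{-1}\psi_{z'}\rangle .
\]
The same decomposition for the single obstacles gives $\delta_{jj'}G_n^{(j)}=G^0+\langle\psi_z,C^{-1}\psi_{z'}\rangle$. Subtracting, we obtain (\ref{eq:main}).

\emph{Step 5: convergence.} By (\ref{eq:sandwich}) and (\ref{eq:glue}), $C\ge1-e^{-g}$ and
\[
\gamma^{-1}\ge\frac1{1+e^{-2\theta}\epsilon_i}+\frac1{1+e^{2\theta}\epsilon_i}-1
=\frac{1-\epsilon_i^2}{(1+e^{-2\theta}\epsilon_i)(1+e^{2\theta}\epsilon_i)}\ge\frac{1-e^{-g}}{1+\sigma}.
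\]
Now (\ref{eq:Ainv}) is a difference of two positive operators, and $\|J\|^2=2$. This proves (\ref{eq:norms}). Both series follow from (\ref{eq:norms}).
\end{proof}

\subsection{Comparison of Green functions}

From now on the impurities may be in any position. Let $U\subset\Omega$ be a disc, an annulus adjacent to an impurity, or a strip adjacent to a wall. Let $G^U$ be the Green function of $U$, with the true conditions on $\partial U\cap\partial\Omega$ and the Dirichlet condition on the rest of $\partial U$. A \emph{local solution} is a solution of $(1-\Delta)f=0$ in $U$ that obeys the true conditions on $\partial U\cap\partial\Omega$. Its energy in $U$ is written $Q_U(f)$.

\begin{lemma}\label{lem:comp}
In $U$ we have $G_n-G^U=\sum_pf_p(z)\overline{f_p(z')}$, where the $f_p$ are local solutions. Moreover,
\[
0\le(G_n-G^U)(z,z)\le B_U(z):=\sup_f\frac{|f(z)|^2}{Q_U(f)},
\]
where the supremum is over local solutions. The same bound holds with $f(z)$ replaced by any of its derivatives.
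\end{lemma}

\begin{proof}
Let $\mathcal N$ be the orthogonal complement in $H_n$ of the functions that vanish outside $U$. Its elements are local solutions, and $G_n-G^U$ is its reproducing kernel. Take for $f_p$ an orthonormal basis of $\mathcal N$. Then $\sum_p|f_p(z)|^2=\sup_{f\in\mathcal N}|f(z)|^2/Q(f)$, and $Q\ge Q_U$.
\end{proof}

In an annulus, the local solutions $\Phi_le^{i\nu\varphi}$ are orthogonal for $Q_U$. After normalization they decay geometrically in $|l|$ on any smaller annulus, together with their derivatives, by the large order behaviour of $I_\mu$ and $K_\mu$. So $G_n-G^U$ is smooth up to the impurity. The same holds at a wall, where the modes decay exponentially in $\kappa$.

\section{Results}\label{sec:results}

\subsection{Calibration}

Two known results are special cases of these formulas. For a positive integer $n$, the sum (\ref{eq:rho1}) collapses to
\[
-\frac1{2\pi}\sum_{l=1}^nc_{l-1}\bigl[K_{l-1}(r)^2+K_l(r)^2\bigr],
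\]
which is eq.~(3.34) of \cite{Samaj}. For $|n|<1$ and $R\to0$, only the last term of (\ref{eq:R}) survives. With $n_1=-n_2$ and the variable $e^\theta$, the determinant in Theorem \ref{th:force} below is then Palmer's determinant \cite{Palmer}, as stated in \cite{BMW}.

\subsection{Charge distribution}

The saturation of the potential as the charge grows was proved in \cite{Samaj} for one wall and for one disc of integer charge. The next theorem gives the best possible bound on the density for all configurations at once.

\begin{theorem}\label{th:sat}
If $z$ is at distance $d$ from the nearest obstacle, then
\begin{equation}\label{eq:sat}
|\rho_T(z)|\le\frac1{2\pi d\,I_0(d)I_1(d)},
\end{equation}
whatever the number, radii and charges of the impurities. For each $d$, no smaller number has this property. On a wall at distance $g$ from the nearest impurity,
\begin{equation}\label{eq:wall}
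|\rho_T|\le\frac1\pi\int_0^\infty\frac{\kappa\,dk}{\sinh2\kappa g}.
\end{equation}
\end{theorem}

The right side of (\ref{eq:sat}) behaves as $1/(\pi d^2)$ for small $d$ and as $e^{-2d}$ for large $d$.

\begin{proof}
Take for $U$ the disc of radius $d$ about $z$. Then $G^U$ does not depend on $n$, so $|\rho_T|\le B_U$ by Lemma \ref{lem:comp}. The local solutions $I_l(r)e^{il\varphi}$ are orthogonal, and only the one with $l=0$ is nonzero at the centre. Its energy is $2\pi d\,I_0(d)I_1(d)$. This gives (\ref{eq:sat}).

For the wall take a strip of width $g$, where again $G^U$ does not depend on $n$. The modes that do not vanish on the wall fill a half line in $k$. Normalized to $1$ there, they are $\cosh\kappa\xi+|k|\kappa^{-1}\sinh\kappa\xi$, with energy
\[
Q_k=\bigl(\cosh\kappa g+|k|\kappa^{-1}\sinh\kappa g\bigr)\frac{\sinh\kappa g}{\kappa}\ge\frac{\sinh2\kappa g}{2\kappa}.
\]
Thus $B_U=\int_0^\infty dk/(2\pi Q_k)$, which gives (\ref{eq:wall}).

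To prove optimality, surround $U$ by a ring of equal discs that touch it and lie in $d\le r\le d+\varepsilon$. Let neighbouring discs be separated by necks of width $\delta$, and give them all the same integer charge, tending to $+\infty$. The spaces $H_n$ then decrease to $H_0^1(\Omega)$, while the spaces $H_{-n}$ increase to a dense subspace of $H^1(\Omega)$.

Let $\chi$ equal $1$ inside the ring and $0$ outside, falling linearly along each neck over a length $\sqrt\delta$. Then $\int|\nabla\chi|^2=O(\sqrt\delta)$. The test function $\chi I_0(r)$ shows that the limit of $(G_{-n}-G^U)(z,z)$ is at least
\[
\bigl[2\pi(d+\varepsilon)I_0(d+\varepsilon)I_1(d+\varepsilon)+O(\sqrt\delta)\bigr]^{-1}.
\]
For $f\in H_0^1(\Omega)$, the Poincar\'e inequality across the necks gives $Q(\chi f)\le(1+O(\sqrt\delta))Q(f)$. So the limit of $(G_n-G^U)(z,z)$ is at most $(1+O(\sqrt\delta))(G^{U'}-G^U)(z,z)$, where $U'$ is the disc of radius $d+\varepsilon$. Now let $\delta\to0$ and then $\varepsilon\to0$.
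\end{proof}

\begin{theorem}\label{th:sign}
Increasing any $n_j$ by $1$ does not increase $\rho_T$ at any point. If every $2n_j$ is a nonnegative integer, then $-\rho_T$ is a sum of $2\sum_jn_j$ squares $|f_p(z)|^2$. In particular, $\rho_T\le0$ everywhere.
\end{theorem}

\begin{proof}
The energy $Q$ does not depend on $n$. Increasing $n_j$ by $1$ leaves the jumps unchanged, removes one allowed mode from $H_n$, and adds one to $H_{-n}$. Enlarging the space adds a positive kernel to the Green function, and the first claim follows from (\ref{eq:rho}).

In the second case $P$ and $1/P$ have the same jumps, and $H_n\subset H_{-n}$ with codimension $2\sum_j n_j$. Take for $f_p$ an orthonormal basis of the orthogonal complement.
\end{proof}

We turn to the peaks of the density at the surface of an impurity.

\begin{theorem}\label{th:peak}
Let impurity $j$ have radius $R$, and let it be at distance at least $g\ge g_0>0$ from all other obstacles. Then at every point of its surface
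\begin{equation}\label{eq:peak}
|\rho_T-\rho_T^{(j)}(R)|\le Ce^{-2g},
\end{equation}
where $C$ depends only on $R$ and $g_0$. As $n_j\to+\infty$, uniformly in the other charges,
\begin{equation}\label{eq:quad}
\rho_T=-\frac{n_j(n_j-1)}{2\pi R^2}-\frac{\ln n_j}{2\pi}+O(1)
\end{equation}
on this surface.
\end{theorem}

\begin{proof}
Let $U$ be the annulus $R<r<R+g$. The function $G^U$ is the same for the full system and for impurity $j$ alone. So $|w_n-w_n^{(j)}|\le B_U$ on the diagonal, and likewise for $-n$.

For a local solution $f=u(r)e^{i\nu\varphi}$, write $Df=v(r)e^{i(\nu+1)\varphi}$. Then
\begin{equation}\label{eq:uv}
u'=v+\nu u/r,\qquad v'=u-(\nu+1)v/r .
\end{equation}
Only the modes $l\ge0$ contribute to $B_U$ at $r=R$, and for them we may take $u(R)=1$, $v(R)=0$. Put $t=\ln(r/R)$ and $\mu=\nu+1$. From (\ref{eq:uv}) we get $u\ge e^{\nu t}$, and then $v\ge R\sinh(\mu t)/\mu$.

The energy of the mode is $2\pi ruv$, evaluated at $r=R+g$, and $(ruv)'=r(u^2+v^2)\ge2ruv$. Therefore, on the surface,
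\begin{equation}\label{eq:BU}
B_U\le\frac{e^{-2(g-g_0)}}{2\pi R^4}\sum_{\mu\in n_j+\mathbb Z}\Bigl[\int_0^{\ln(1+g_0/R)}\frac{\sinh^2\mu t}{\mu^2}\,dt\Bigr]^{-1}.
\end{equation}
The terms decay exponentially in $|\mu|$, so the sum is bounded uniformly in $n_j$. This proves (\ref{eq:peak}).

Let $q(\mu)=K_{\mu-1}(R)/K_\mu(R)$. It is decreasing, because $\ln K_\mu$ is convex in $\mu$. The recurrence relation gives
\begin{equation}\label{eq:q}
q(-\mu)=q(\mu)+\frac{2\mu}R,\qquad q(\mu)=\frac R{2\mu}+O(\mu^{-2})\quad(\mu\to\infty).
\end{equation}
By the maximum principle, $K_\nu(r)/K_\nu(R)$ decreases with $\nu\ge0$. Hence so does $c_\nu K_\nu(r)^2$, which is at most $q(\nu+1)/R$. It follows that (\ref{eq:rho1}) converges uniformly for $r\ge R$, and
\[
\rho_T^{(j)}(R)=-\frac1{2\pi R}\sum_{l\ge0}\bigl[q(l+1-n_j)-q(l+1+n_j)\bigr].
\]
By (\ref{eq:q}), the sum equals
\[
\frac2R\sum_{l\ge0}\max(n_j-1-l,0)+\sum_{l\ge0}\bigl[q(|l+1-n_j|)-q(l+1+n_j)\bigr].
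\]
The two terms are $n_j(n_j-1)/R+O(1)$ and $R\ln n_j+O(1)$.
\end{proof}

These theorems settle the accuracy of the approximation of \cite{Ferrero}, where $R=1.71875$, $z_j=\pm5.15625$ and $L=16$.
\begin{itemize}
\item For $n_1=n_2=1$, that work finds a net density of about $+0.026$ on the walls, growing linearly with the charges. By Theorem \ref{th:sign} the true value is not positive. By (\ref{eq:wall}) with $g=9.125$, its modulus is below $3\times10^{-9}$ for all charges. (In a \emph{finite} neutral box the excess charge does collect on the walls \cite{FT}, but the walls of the strip are infinitely long.)
\item For the same charges, its fits give peaks of about $0.15$ and $0.085$ on the two sides of one impurity. By (\ref{eq:BU}) with $g_0=(e-1)R$, the true peaks differ by less than $10^{-3}$.
\item The peaks were fitted at moderate charges by powers with exponents between $1.1$ and $1.22$. The law for large charges is (\ref{eq:quad}).
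\end{itemize}

\subsection{Screening}

In the rest of the paper there are no walls. Vectors are written as complex numbers. The next theorem proves, for this system, the multipole sum rules expected of a conductor \cite{Martin}.

\begin{theorem}\label{th:screen}
The mean electric field of the impurities and the plasma is given in $\Omega$ by
\[
\cE(z)=2\pi\,D_zw_n(z,z')\big|_{z'=z}.
\]
It is $O(e^{-2d})$ at a large distance $d$ from the impurities. For every harmonic polynomial $h$,
\[
\int_\Omega\rho_T\,h=-\sum_jn_jh(z_j).
\]
\end{theorem}

\begin{proof}
The kernel $G^-=\overline{G_{-n}}$ has the same jumps as $G_n$. It solves the problem in which $f$ obeys the boundary conditions previously imposed on $Df$, and $2\partial f$ obeys those previously imposed on $f$.

Let $\phi$ be smooth with compact support in $\Omega$, and let $f=G_n\phi$. Then $2\partial Df=f-\phi$, so $Df=G^-D\phi$. With $D^\dagger=-2\partial$ we have $DD^\dagger=-\Delta$, and hence $G^-=1-DG_nD^\dagger$. The free kernel obeys the same identity. Therefore
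\begin{equation}\label{eq:conj}
\overline{w_{-n}(z,z')}=-4\,\bar\partial_z\partial_{z'}w_n(z,z').
\end{equation}
Together with $\Delta_zw_n=w_n$, this gives $2\partial\cE=2\pi\rho_T$ in $\Omega$.

Apply Lemma \ref{lem:comp} to the disc of radius $d$ about $z$. A given derivative at the centre involves only finitely many modes $I_le^{il\varphi}$. Each has inverse energy $O(e^{-2d})$, and each enters the regular part of $G^U$ with the coefficient $-K_l(d)/2\pi I_l(d)=O(e^{-2d})$. So $\cE=O(e^{-2d})$.

For a single impurity,
\[
c_\nu\int_R^\infty K_\nu(r)^2\,r\,dr=\frac R2\bigl[q(\nu)-q(\nu+1)\bigr].
\]
The integral of (\ref{eq:rho1}) thus telescopes to $\frac R2[q(n_j)-q(-n_j)]=-n_j$. By rotational symmetry and decay, $\cE^{(j)}=n_j/(\bar z-\bar z_j)$ on the surface of the impurity.

By Lemma \ref{lem:comp}, $\cE-\cE^{(j)}$ is on that surface a sum of terms $\pm2\pi\bar fDf$, where $f$ obeys the boundary conditions. It therefore contains only modes $e^{il\varphi_j}$ with $l\le0$, and extends antiholomorphically into the disc. Define $\cE$ in the disc as this extension plus $n_j/(\bar z-\bar z_j)$. Then $\cE$ is continuous across the circles, and in the whole plane
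\[
2\partial\cE=2\pi\Bigl(\rho_T+\sum_jn_j\delta_{z_j}\Bigr).
\]
The Coulomb field solves the same equation and vanishes at infinity, so it equals $\cE$ by Liouville's theorem. Multiplying the equation by $\bar z^p$ and integrating gives the sum rules.
\end{proof}

\subsection{Effective interaction of two impurities}

Let two impurities lie on the $x$ axis, with impurity $1$ on the left and centres at distance $\ell>R_1+R_2$. The mean force on impurity $1$ is the sum of the electric force and the contact pressure:
\begin{equation}\label{eq:Fdef}
\beta F=2n_1\cE_{\rm ext}(z_1)-\oint_{r_1=R_1}(\rho_++\rho_-)\,e^{i\varphi_1}ds .
\end{equation}
Here $\cE_{\rm ext}$ is the field of the plasma and of impurity $2$. The one-impurity densities are isotropic and exert no force. We subtract them, which removes the cutoff. The effective interaction $W$ is defined by $F=dW/d\ell$ and $W(\infty)=0$.

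In this geometry $S_1=S_1^{++}$ and $S_2=S_2^{--}$. By (\ref{eq:Rbound}), their kernels are real, symmetric, smooth and rapidly decreasing, so they are of trace class.

\begin{theorem}\label{th:force}
For all real charges and all $\ell>R_1+R_2$,
\begin{equation}\label{eq:W}
\beta W=-\ln\det(1-S_1S_2).
\end{equation}
\begin{enumerate}
\item As $\ell\to\infty$,
\[
\beta W=\frac\pi8\,\frac{e^{-2\ell}}{\ell}\bigl[Z_1Z_2+O(1/\ell)\bigr],\qquad Z_j=\sum_{l\ge0}(c_{l-n_j}-c_{l+n_j}),
\]
and $Z_j$ has the sign of $n_j$. Like charges repel at large distance.
\item If $R_1=R_2$ and $n_2=-n_1$, the impurities attract at every distance.
\item If $R_1=R_2$ and $\ell$ is fixed, two like charges that are small enough attract.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th:main}, $1-S_1S_2$ is invertible, and in the left slab
\[
w_n-w_n^{(1)}=\langle\psi_z,Y\psi_{z'}\rangle,\qquad Y=S_2(1-S_1S_2)^{-1}.
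\]
For small $\varepsilon>0$ the operator $e^{\varepsilon\kappa}Ye^{\varepsilon\kappa}$ is self-adjoint and of trace class. So $Y=\sum_p\lambda_p|a_p\rangle\langle a_p|$, with $\sum|\lambda_p|<\infty$ and $\|e^{\varepsilon\kappa}a_p\|=1$. Put $f_p=T_1^*a_p$. On the diagonal, using (\ref{eq:conj}),
\[
w_n-w_n^{(1)}=\sum_p\lambda_p|f_p|^2,\qquad w_{-n}-w_{-n}^{(1)}=-\sum_p\lambda_p|Df_p|^2 .
\]
By the proof of Theorem \ref{th:screen}, $\cE_{\rm ext}(z_1)$ is the mean value of $\cE-\cE^{(1)}$ on the circle. Hence $\beta F=\sum_p\lambda_p\mathcal I(f_p)$, where
\[
\mathcal I(f)=\oint\Bigl[\frac{2n_1}{R_1}\bar fDf+\bigl(|Df|^2-|f|^2\bigr)e^{i\varphi_1}\Bigr]ds .
\]

Expand $f$ and $Df$ in modes $u_l$, $v_l$ as in (\ref{eq:uv}). Then
\[
\mathcal I(f)=2\pi R_1\sum_l\Bigl[\frac{2n_1}{R_1}v_l\bar u_{l+1}+v_l\bar v_{l+1}-u_l\bar u_{l+1}\Bigr].
\]
By the boundary conditions, $v_l\bar u_{l+1}$ vanishes on the circle unless $l=-1$. We may therefore replace $n_1$ by $n_1+l+1$. By (\ref{eq:uv}) the bracket then equals $v_l\bar u_{l+1}'-v_l'\bar u_{l+1}$, and so
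\[
\mathcal I(f)=\oint\bigl(Df\,\partial_r\bar f-\bar f\,\partial_rDf\bigr)ds .
\]

Both $Df$ and $\bar f$ solve the homogeneous equation, and their jumps cancel in the product. They are square integrable in the slab together with their gradients. By Green's identity the contour can be moved to the line $x=x_1$. There $f=T_1^*a$ consists of an incoming wave of amplitude $a$ and an outgoing wave of amplitude $S_1a$. Equation (\ref{eq:Dwave}) and Parseval's formula give
\[
\mathcal I(f)=-\langle a,e^\theta S_1a\rangle-\langle S_1a,e^{-\theta}a\rangle .
\]
Since $S_1$ and $Y$ are real and symmetric, summing over $p$ yields $\beta F=-2\tr(\kappa S_1Y)$.

The determinant depends on the distances $b_\pm$ in (\ref{eq:S}) only through their sum $\ell$. Varying the one in $S_1$, we find
\[
\frac d{d\ell}\ln\det(1-S_1S_2)=\tr\bigl[(\kappa S_1+S_1\kappa)Y\bigr]=2\tr(\kappa S_1Y).
\]
The determinant is real, never vanishes, and tends to $1$ as $\ell\to\infty$. This proves (\ref{eq:W}).

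(1) By (\ref{eq:Rbound}), $\beta W=\tr S_1S_2+O(e^{-4\ell})$, where
\[
\tr S_1S_2=\iint e^{-\ell(\kappa+\kappa')}\,\cR_1(\theta+\theta')\,\cR_2(-\theta-\theta')\,d\theta\,d\theta' .
\]
Laplace's method gives $2\pi\ell^{-1}e^{-2\ell}[\cR_1(0)\cR_2(0)+O(1/\ell)]$, and applies in the same way to the force. From $c_\nu=\tau_\nu+\tau_{\nu+1}$ and $\tau_{-n}-\tau_n=\frac2\pi\sin\pi n$ we get $Z_j=-4\cR_j(0)$. Every term of $Z_j$ has the sign of $n_j$, because $K_\nu(R)$ increases with $|\nu|$.

(2) For $n_2=-n_1$, (\ref{eq:R}) gives $\cR_2(-\omega)=-e^\omega\cR_1(\omega)$, so $S_2=-e^\theta S_1e^\theta$. Hence $\beta W=-\ln\det(1+\Lambda^2)$, where $\Lambda=e^{\theta/2}S_1e^{\theta/2}$ is self-adjoint. It is not zero: $\cR_1$ has poles if $n_1\notin\mathbb Z$, and is a nonzero Laurent series in $e^\omega$ otherwise. Since $d\Lambda/d\ell=-\frac12(\kappa\Lambda+\Lambda\kappa)$,
\[
\beta F=2\tr\bigl[\kappa\Lambda^2(1+\Lambda^2)^{-1}\bigr]>0 .
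\]

(3) The force is continuous in the charges, because (\ref{eq:Rbound}) holds locally uniformly in them. It is strictly attractive for $n_1=n_2=0$, by (2).
\end{proof}

\section{Conclusions}\label{sec:concl}

The dimensional reduction for a row of charged impurities in the TCP at $\Gamma=2$ can be made exact. Formula (\ref{eq:mainrho}) gives the net density everywhere, for all real charges, with explicit control of the convergence. The density obeys the optimal bound (\ref{eq:sat}), its peaks grow quadratically with the charge, and distant walls remain neutral up to exponentially small terms. In the plane all multipoles are screened. Two equal, weakly charged impurities attract at a given distance and repel at large distance, so the force between them changes sign.

We have worked throughout with the equations of \cite{CJ} in the infinite plane or strip, and have not studied the approach to this limit from a finite box. Theorems \ref{th:sat}--\ref{th:screen} hold for impurities in any position, whereas the explicit solution requires them to be in a row. An equally explicit formula for general positions remains to be found.

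\end{document}
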